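\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\dd}{\,\mathrm d}

\title{A Short Proof of Local Well-Posedness for Vlasov--Poisson\\
with $L^{d+}$ Initial Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nguyen recently showed that the Vlasov--Poisson system in dimension $d\geq2$ is
locally well posed for finite-mass data whose weighted H\"older norm in velocity
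lies in $L^p_x$, $p>d$. We give a short proof of his full theorem by Picard
iteration on forward trajectories of the form
\[
 X_t(y,w)=y+t\bigl(w+\psi_{t,y}(w)\bigr),
 \qquad \norm{\psi_{t,y}}_{C^{1,\alpha}}\leq\tfrac12 .
\]
For such maps the dispersive estimate is a change of variables, and the chain rule
shows that the iteration preserves their form. One elementary log-Lipschitz bound
for the force then gives convergence, uniqueness, and continuous dependence. The
proof needs no estimates for a linearized flow, no topological fixed-point
theorem, and no optimal transport.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

Let $d\geq2$ and $\sigma\in\{-1,1\}$. The Vlasov--Poisson system for a particle
distribution $f(t,x,v)\geq0$ on $\R^d\times\R^d$ is
\begin{equation}\label{VP}
 \partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0,\qquad
 E=\sigma\nabla\Delta^{-1}\rho=K*\rho,\qquad \rho=\int_{\R^d}f\dd v,
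\end{equation}
where $K(x)=\sigma x/(\abs{\mathbb S^{d-1}}\abs x^d)$. An unbounded initial
density generates a field that is not Lipschitz, so the classical construction by
characteristics does not apply directly. However, particles that leave one point
with different velocities spread out, and this turns regularity of the datum in
$v$ into regularity of $\rho(t)$ in $x$. Nguyen \cite{Nguyen} proved that this
effect is strong enough for local well-posedness, with no spatial regularity of
the datum at all. Our purpose is to give a simpler proof of his theorem.

\subsection{Related literature and contribution}

We refer to \cite{Rein} for the classical Cauchy theory, and to \cite{Tae} and its
references for Sobolev data of low regularity. Loeper \cite{Loeper} proved
uniqueness for bounded densities, and certain unbounded densities are covered by
\cite{Miot,CISS}. Two works that followed \cite{Nguyen} show limits of the theory.
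The flow is discontinuous in $L^p_xL^\infty_v$ for $d\leq3$ \cite{CJNT}, and
finite-energy Lagrangian solutions need not be unique for $d=3$ \cite{HWX}.

The proof in \cite{Nguyen}, the only earlier one that we know, takes the density
as the unknown. It inverts the backward flow of a prescribed field, and controls
the inverse through a two-point boundary problem and the linearized characteristic
equations. Existence comes from Schauder's fixed-point theorem, by way of the
Aubin--Lions--Simon theorem and a tightness argument. Uniqueness comes from
Loeper's optimal transport estimate, and continuous dependence from a second
compactness argument.

We take the forward trajectories as the unknown instead. The analysis of the
backward flow is then replaced by the chain rule (Lemma~\ref{lem:invariance}). The
three separate arguments for existence, uniqueness, and dependence on the datum
are replaced by one inequality (Lemma~\ref{lem:force}). No lemma of \cite{Nguyen}
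is used. Beyond calculus and measure theory, we quote only the Cauchy--Lipschitz
and Liouville theorems and the H\"older estimate for the Poisson equation, all of
which \cite{Nguyen} also needs.

The ingredients have known sources. Exchanging velocity for position in the density
integral goes back to Bardos and Degond \cite{BD}, and Lemma~\ref{lem:dispersion}
is a forward version of Nguyen's dispersive estimate, with the same convolution
bounds. Solving for the flow map in a H\"older class is the particle-trajectory
method of fluid mechanics \cite[Chapter~4]{MB}. The log-Lipschitz kernel estimate,
and its use in an iteration, are classical for the planar Euler equation
\cite[Chapter~2]{MP}; Vlasov--Poisson flows are compared by such estimates in
\cite{Miot,CISS}. The convergence argument for Picard iterates under an Osgood
condition is that of \cite[Section~3.1]{BCD}. Our contribution is the choice of a
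class of trajectories, regular only in the initial velocity, on which these tools
suffice.

\subsection{Main result}

Write $\la v\ra=(1+\abs v^2)^{1/2}$. Given $m>0$ and $0<\theta\leq1$, the size of
a datum $f_0\geq0$ is measured by
\[
 G_0(x)=\operatorname*{ess\,sup}_{v}\la v\ra^mf_0(x,v),\qquad
 G_\theta(x)=\operatorname*{ess\,sup}_{v,\ 0<\abs h\leq1}
 \la v\ra^m\frac{\abs{f_0(x,v+h)-f_0(x,v)}}{\abs h^\theta}.
\]
As in \cite{Nguyen}, we modify $f_0$ on a null set so that it is Borel and
continuous in $v$. The essential suprema are then true suprema.

All spaces $C^\alpha$, $C^1$, $C^{1,\alpha}$ are global and carry their usual
norms. Thus $\norm u_{C^\alpha}=\norm u_{L^\infty}+[u]_{C^\alpha}$ and
$\norm u_{C^{1,\alpha}}=\norm u_{L^\infty}+\norm{Du}_{C^\alpha}$, with the operator
norm on matrices. By $L^r(0,T;C^\alpha)$ we mean jointly measurable functions
whose $C^\alpha$ norm is in $L^r(0,T)$, and likewise for the other spaces (see also
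Remark~\ref{rem:bochner}).

A field $E\in L^1(0,T;C^1)$ determines a unique forward flow $Z_t=(X_t,V_t)$ by
\begin{equation}\label{flow}
 \partial_tX_t=V_t,\qquad \partial_tV_t=E(t,X_t),\qquad Z_0(y,w)=(y,w).
\end{equation}
By the Cauchy--Lipschitz and Liouville theorems, $Z$ is jointly continuous and each
$Z_t$ is a measure-preserving homeomorphism of $\R^{2d}$, whose inverse is the
backward characteristic map. Following \cite{Nguyen}, we call $(f,E)$ a
\emph{Lagrangian solution} if $E\in L^1(0,T;C^1)$, $f(t)=f_0\circ Z_t^{-1}$, and
$E=K*\int f\dd v$. Its current is $j=\int vf\dd v$. Constants $C$ depend only on
$d,p,m,\theta,\alpha$.

\begin{theorem}[Nguyen \cite{Nguyen}]\label{thm:main}
Let $d\geq2$, $d<p<\infty$, $m>d+1$, $0<\theta\leq1$, and
\[
 0<\alpha<\min\Bigl\{\theta,1-\frac dp\Bigr\},\qquad 1<r<\frac1{d/p+\alpha}.
\]
For each $A>0$ there is $T\in(0,1]$, depending only on $A$ and these parameters,
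such that the following holds for all $f_0\geq0$ with
\begin{equation}\label{data}
 \norm{f_0}_{L^1_{x,v}}+\norm{G_0}_{L^p_x}+\norm{G_\theta}_{L^p_x}\leq A.
\end{equation}
\begin{enumerate}[label=\textup{(\roman*)}]
\item The system \eqref{VP} has exactly one Lagrangian solution on $[0,T]$ with
datum $f_0$.
\item One has $\rho\in L^\infty(0,T;L^1\cap L^p)\cap L^r(0,T;C^\alpha)$ and
$E\in L^r(0,T;C^{1,\alpha})$. For $0<t\leq T$,
\begin{align}
 \norm{\rho(t)}_{L^\infty}+\norm{j(t)}_{L^\infty}
 &\leq Ct^{-d/p}\norm{G_0}_{L^p},\label{main-infty}\\
 \norm{\rho(t)}_{L^p}+\norm{j(t)}_{L^p}&\leq C\norm{G_0}_{L^p},\label{main-p}\\
 [\rho(t)]_{C^\alpha}
 &\leq Ct^{-d/p-\alpha}\bigl(\norm{G_0}_{L^p}+\norm{G_\theta}_{L^p}\bigr).
 \label{main-holder}
\end{align}
\item One has $f\in C([0,T];L^1\cap L^p)$. On the set of data satisfying
\eqref{data}, the map $f_0\mapsto f$ is continuous from $L^1\cap L^p$ to
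$C([0,T];L^1\cap L^p)$.
\end{enumerate}
\end{theorem}

\subsection{Main ideas of the proof}

\paragraph{1. Trajectories that need not be flows.}
We iterate Newton's equation in integral form. The iterates do not solve any
characteristic system. We only ask that, for each initial position $y$, the map
$w\mapsto(X_t(y,w)-y)/t$ be within $\frac12$ of the identity in $C^{1,\alpha}$.

\paragraph{2. Dispersion from each starting point.}
Such a map carries the velocity profile $f_0(y,\cdot)$ to a profile with the same
decay and $C^\alpha$ regularity. Summing over $y$ gives
$\norm{\rho(t)}_{C^\alpha}\lesssim t^{-d/p-\alpha}$. The field is therefore small
in $L^1_tC^{1,\alpha}_x$ for short times, and the next iterate has the same form.

\paragraph{3. One stability estimate.}
If two families of trajectories are uniformly $\delta$-close, with $\delta$ small,
then the forces along them differ by at most a multiple of $\delta\log(1/\delta)$.
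The coefficient is controlled by $\norm{\rho(t)}_{L^\infty}$, which is integrable
in time. Osgood's lemma does the rest.

\subsection{Organization of the paper}

Section~\ref{sec:setup} sets up the trajectory equation, and
Section~\ref{sec:estimates} proves the estimates for the density and the force.
Existence, uniqueness, and continuity follow in
Sections~\ref{sec:fixed}--\ref{sec:continuity}. Section~\ref{sec:discussion},
which is not needed for Theorem~\ref{thm:main}, shows that the iteration still
converges when $p>d/2$.

\section{The trajectory equation}\label{sec:setup}

We first rewrite \eqref{VP} as an equation for $X$ alone, and then record two
classical tools. From now on $T\leq1$, and $z=(y,w)$ denotes an initial position
and velocity.

\subsection{Admissible trajectories}

Let $X:\R^{2d}\to\R^d$ be Borel, and let $g$ be a nonnegative or integrable
function on $\R^{2d}$. The push-forward $X_\#g$ is defined by
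$\int\varphi\dd(X_\#g)=\int\varphi(X(z))g(z)\dd z$, and we identify it with its
density when it has one. If $g$ is integrable and $X_\#g$ is bounded, the force on
the particle $z$ is
\[
 F_g[X](z)=(K*X_\#g)(X(z))=\int_{\R^{2d}}K\bigl(X(z)-X(z')\bigr)g(z')\dd z'.
\]
For a flow \eqref{flow} and $f(t)=f_0\circ Z_t^{-1}$, preservation of measure gives
\begin{equation}\label{moments}
 \int f(t,\cdot,v)\dd v=(X_t)_\#f_0,\qquad
 \int\abs vf(t,\cdot,v)\dd v=(X_t)_\#\bigl(\abs{V_t}f_0\bigr).
\end{equation}
This leads to the equation $X=\cP X$, where
\begin{equation}\label{picard}
 (\cP X)_t(y,w)=y+tw+\int_0^t(t-s)F_{f_0}[X_s](y,w)\dd s.
\end{equation}

We call a continuous map $X:[0,T]\times\R^{2d}\to\R^d$ \emph{admissible} if
\begin{equation}\label{admissible}
 X_t(y,w)=y+t\bigl(w+\psi_{t,y}(w)\bigr),\qquad
 \norm{\psi_{t,y}}_{C^{1,\alpha}}\leq\tfrac12
 \qquad(0<t\leq T,\ y\in\R^d).
\end{equation}
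The definition does not involve $f_0$. A uniform limit of admissible maps is
admissible, because a closed ball of $C^{1,\alpha}$ is closed under uniform
convergence.

\subsection{Two classical tools}

The H\"older estimate for the Poisson equation states that, for $0<\alpha<1$,
\begin{equation}\label{poisson}
 \norm{K*\varrho}_{C^{1,\alpha}}
 \leq C\bigl(\norm\varrho_{L^1}+\norm\varrho_{C^\alpha}\bigr).
\end{equation}
On any unit ball, the contribution of the concentric ball of radius $2$ is
estimated by \cite[Lemmas~4.1 and~4.4]{GT}. For the remaining contribution, $K$ and
its derivatives are bounded.

Next let $\omega(\delta)=\delta\bigl(1+\log_+(1/\delta)\bigr)$, with $\omega(0)=0$.
This function is continuous and nondecreasing on $[0,\infty)$.

\begin{lemma}[Osgood]\label{lem:osgood}
Let $0\leq a\in L^1(0,T)$ and $\varepsilon\geq0$. Suppose that $\delta\geq0$ is
bounded and measurable, and that
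\[
 \delta(t)\leq\varepsilon+\int_0^ta(s)\,\omega(\delta(s))\dd s\qquad(0\leq t\leq T).
\]
Then $\sup\delta$ has a bound that depends only on $\varepsilon$ and
$\norm a_{L^1}$ and tends to zero with $\varepsilon$. In particular, $\delta=0$ if
$\varepsilon=0$.
\end{lemma}

\begin{proof}
It suffices to treat $\varepsilon>0$. The right-hand side $u(t)$ satisfies
$u'\leq a\,\omega(u)$, so
$\int_\varepsilon^{u(T)}\dd\tau/\omega(\tau)\leq\norm a_{L^1}$. The claim follows
because $1/\omega$ is integrable neither at $0$ nor at $\infty$.
\end{proof}

\section{Density and force estimates}\label{sec:estimates}

Both estimates of this section concern a fixed time, and neither uses an equation
of motion.

\subsection{The dispersive estimate}

We bound the density together with a weighted version of it, which will control
the current.

\begin{lemma}[Dispersion]\label{lem:dispersion}
Let $f_0\geq0$ satisfy \eqref{data}, let $X$ be admissible, and let $0<t\leq T$.
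Then $\rho=(X_t)_\#f_0$ and $\widehat\rho=(X_t)_\#(\la w\ra f_0)$ are functions,
with $0\leq\rho\leq\widehat\rho$ and $\norm\rho_{L^1}=\norm{f_0}_{L^1}$. Moreover,
\begin{gather*}
 \norm{\widehat\rho}_{L^\infty}\leq Ct^{-d/p}\norm{G_0}_{L^p},\qquad
 \norm{\widehat\rho}_{L^p}\leq C\norm{G_0}_{L^p},\\
 [\rho]_{C^\alpha}\leq Ct^{-d/p-\alpha}\bigl(\norm{G_0}_{L^p}+\norm{G_\theta}_{L^p}\bigr).
\end{gather*}
\end{lemma}

\begin{proof}
Since $\psi_{t,y}$ is $\frac12$-Lipschitz, the map $w\mapsto w+\psi_{t,y}(w)$ is a
$C^1$ diffeomorphism of $\R^d$. Let $W_y$ be its inverse, and let
$J_y=\det DW_y=1/\det(I+D\psi_{t,y}\circ W_y)$. The function $B\mapsto1/\det(I+B)$
is positive and smooth on the ball $\abs B\leq\frac12$. Hence
\begin{equation}\label{inverse}
 \abs{W_y(u)-u}\leq\tfrac12,\qquad \abs{W_y(u)-W_y(u')}\leq2\abs{u-u'},\qquad
 \norm{J_y}_{C^\alpha}\leq C.
\end{equation}
As the fixed point of the contraction $w\mapsto u-\psi_{t,y}(w)$, the value
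$W_y(u)$ is continuous in $(t,y,u)$, so $J_y(u)$ is jointly Borel. Substituting
$x=X_t(y,w)$ for $w$, at fixed $y$, gives
\begin{equation}\label{formula}
 \rho(x)=t^{-d}\int_{\R^d}g_y\Bigl(\frac{x-y}t\Bigr)\dd y,\qquad
 g_y(u)=f_0\bigl(y,W_y(u)\bigr)J_y(u).
\end{equation}
The same formula holds for $\widehat\rho$, with $\la W_y\ra g_y$ in place of $g_y$.

Put $k(u)=\la u\ra^{1-m}$ and $G=G_0+G_\theta$. We claim that
\begin{align}
 \la W_y(u)\ra\,g_y(u)&\leq CG_0(y)\,k(u),\label{g-size}\\
 \abs{g_y(u)-g_y(u')}&\leq CG(y)\,\abs{u-u'}^\alpha\bigl(k(u)+k(u')\bigr).
 \label{g-holder}
\end{align}
The first bound holds because $\la W_y(u)\ra$ is comparable to $\la u\ra$. It
implies the second when $\abs{u-u'}>\frac12$. When $\abs{u-u'}\leq\frac12$, we have
$\abs{W_y(u)-W_y(u')}\leq1$. Varying the two factors of $g_y$ in turn and using
\eqref{inverse}, we find
\[
 \abs{g_y(u)-g_y(u')}\leq C\la u\ra^{-m}
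 \bigl(G_\theta(y)\abs{u-u'}^\theta+G_0(y)\abs{u-u'}^\alpha\bigr),
\]
which gives \eqref{g-holder} since $\alpha\leq\theta$.

Let $k_t=t^{-d}k(\cdot/t)$. Inserting \eqref{g-size} and \eqref{g-holder} in
\eqref{formula} yields
\[
 \widehat\rho\leq C\,k_t*G_0,\qquad
 [\rho]_{C^\alpha}\leq Ct^{-\alpha}\norm{k_t*G}_{L^\infty}.
\]
Because $m>d+1$, we have $\norm{k_t}_{L^1}\leq C$ and
$\norm{k_t}_{L^{p/(p-1)}}\leq Ct^{-d/p}$. Young's inequality completes the proof.
\end{proof}

\subsection{The log-Lipschitz estimate}

The next lemma does not require admissibility. This is what will let us compare our
solution with an arbitrary Lagrangian solution.

\begin{lemma}[Stability of the force]\label{lem:force}
Let $0\leq f_0\in L^1$, and let $X,Y:\R^{2d}\to\R^d$ be Borel maps with
$\delta=\sup\abs{X-Y}<\infty$. If $X_\#f_0$ and $Y_\#f_0$ are bounded, then
\[
 \sup\,\abs{F_{f_0}[X]-F_{f_0}[Y]}\leq
 C\bigl(\norm{f_0}_{L^1}+\norm{X_\#f_0}_{L^\infty}+\norm{Y_\#f_0}_{L^\infty}\bigr)\,
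 \omega(\delta).
\]
\end{lemma}

\begin{proof}
Let $\kappa(x)=\abs x^{1-d}\min\{1,\delta/\abs x\}$. For nonzero $\xi,\zeta$ with
$\abs{\xi-\zeta}\leq2\delta$,
\[
 \abs{K(\xi)-K(\zeta)}\leq C\bigl(\kappa(\xi)+\kappa(\zeta)\bigr).
\]
To see this, assume $\abs\xi\leq\abs\zeta$. If $\abs\xi\leq4\delta$, bound both
kernels by $C\abs\xi^{1-d}$. Otherwise the segment from $\xi$ to $\zeta$ lies in
$\{\abs x\geq\abs\xi/2\}$, and the mean value theorem gives the bound
$C\delta\abs\xi^{-d}$.

Now take $\xi=X(z)-X(z')$ and $\zeta=Y(z)-Y(z')$, and integrate against
$f_0(z')\dd z'$. The result is
\[
 \abs{F_{f_0}[X](z)-F_{f_0}[Y](z)}
 \leq C(\kappa*X_\#f_0)(X(z))+C(\kappa*Y_\#f_0)(Y(z)).
\]
It remains to observe that $\kappa\leq\delta\leq\omega(\delta)$ outside the unit
ball, while
\[
 \int_{\abs x\leq1}\kappa\dd x
 =C\int_0^1\min\{1,\delta/\tau\}\dd\tau\leq C\omega(\delta).\qedhere
\]
\end{proof}

Since $t-s\leq1$ in \eqref{picard}, the lemma gives
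\begin{equation}\label{stability}
 \norm{(\cP X)_t-(\cP Y)_t}_{L^\infty}
 \leq\int_0^ta(s)\,\omega\bigl(\norm{X_s-Y_s}_{L^\infty}\bigr)\dd s
\end{equation}
for continuous $X,Y$ with $X-Y$ bounded, whenever $a\in L^1(0,T)$ and
\[
 a(s)\geq C\bigl(\norm{f_0}_{L^1}+\norm{(X_s)_\#f_0}_{L^\infty}
 +\norm{(Y_s)_\#f_0}_{L^\infty}\bigr)\quad\text{for a.e. }s.
\]
By Lemma~\ref{lem:dispersion}, the choice $a(s)=CAs^{-d/p}$ works for all
admissible $X$ and $Y$.

\section{The trajectory fixed point}\label{sec:fixed}

We now choose $T$ so that $\cP$ preserves admissibility, and show that its iterates
converge.

\subsection{Invariance of the admissible class}

Let $q=d/p+\alpha<1$. For admissible $X$, put $\rho(t)=(X_t)_\#f_0$ and
$E(t)=K*\rho(t)$. Lemma~\ref{lem:dispersion} and \eqref{poisson} give a constant
$C_1$ such that
\begin{equation}\label{field}
 \norm{\rho(t)}_{C^\alpha}+\norm{E(t)}_{C^{1,\alpha}}\leq C_1At^{-q}.
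\end{equation}
Fix $T\in(0,1]$ with $C_1AT^{1-q}\leq(1-q)/6$. Then
\begin{equation}\label{small}
 \int_0^T\norm{E(s)}_{C^{1,\alpha}}\dd s\leq\tfrac16 .
\end{equation}

\begin{lemma}[Invariance]\label{lem:invariance}
If $X$ is admissible, so is $\cP X$.
\end{lemma}

\begin{proof}
The map $\cP X$ is continuous by dominated convergence. It has the form
\eqref{admissible}, with $\psi_{t,y}$ replaced by
\[
 \widetilde\psi_{t,y}(w)=\int_0^t\Bigl(1-\frac st\Bigr)E\bigl(s,X_s(y,w)\bigr)\dd s.
\]
The matrix $D_wX_s=s(I+D\psi_{s,y})$ is bounded by $\frac32$, and its $C^\alpha$
seminorm in $w$ is at most $\frac12$. By the chain rule,
\[
 \norm{E(s,X_s(y,\cdot))}_{C^{1,\alpha}}
 \leq\norm{E(s)}_{L^\infty}+2\norm{\nabla E(s)}_{L^\infty}
 +(\tfrac32)^{1+\alpha}[\nabla E(s)]_{C^\alpha}
 \leq3\norm{E(s)}_{C^{1,\alpha}}.
\]
Thus \eqref{small} gives $\norm{\widetilde\psi_{t,y}}_{C^{1,\alpha}}\leq\frac12$.
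\end{proof}

\subsection{Convergence of the iteration}

\begin{proof}[Proof of existence and of Theorem~\ref{thm:main}\textup{(ii)}]
Let $X^0_t=y+tw$ and $X^{n+1}=\cP X^n$. All iterates are admissible, so
\[
 \delta_n(t):=\sup_{i,l\geq n}\ \sup_{s\leq t}\norm{X^i_s-X^l_s}_{L^\infty}\leq1.
\]
By \eqref{stability}, $\delta_{n+1}(t)\leq\int_0^ta\,\omega(\delta_n)\dd s$ with
$a(s)=CAs^{-d/p}$. The sequence $\delta_n$ decreases to a limit $\delta$, and
dominated convergence gives $\delta(t)\leq\int_0^ta\,\omega(\delta)\dd s$. By
Lemma~\ref{lem:osgood}, $\delta=0$. Hence $X^n$ converges uniformly to an
admissible map $X$. By \eqref{stability} again, $\cP X^n\to\cP X$, so $X=\cP X$.

Let $\rho(t)=(X_t)_\#f_0$ and $E=K*\rho$, so that $E\in L^1(0,T;C^{1,\alpha})$ by
\eqref{small}. The equation $X=\cP X$ says that $Z_t=(X_t,\partial_tX_t)$ is the
flow \eqref{flow} of $E$. Set $f(t)=f_0\circ Z_t^{-1}$. By \eqref{moments},
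$\int f\dd v=\rho$, and so $(f,E)$ is a Lagrangian solution.

From \eqref{small} we have $\abs{V_t}\leq\abs w+\frac16\leq2\la w\ra$, so
\eqref{moments} gives $\abs j\leq2\widehat\rho$. The estimates
\eqref{main-infty}--\eqref{main-holder} and the bound in $L^\infty(0,T;L^1\cap L^p)$
now follow from Lemma~\ref{lem:dispersion}. The two $L^r$ bounds follow from
\eqref{field}, because $rq<1$.
\end{proof}

\section{Uniqueness}\label{sec:uniqueness}

The competing solution is not assumed to be admissible or to satisfy any of the
estimates in Theorem~\ref{thm:main}.

\begin{proof}[Proof of uniqueness]
Let $(\widetilde f,\widetilde E)$ be any Lagrangian solution on $[0,T]$ with datum
$f_0$, and let $Y$ be the position component of its flow. By \eqref{moments}, its
density is $\widetilde\rho(t)=(Y_t)_\#f_0$. Since $\widetilde E\in L^1(0,T;C^1)$,
\[
 \widetilde\rho=\sigma\operatorname{div}\widetilde E\in L^1(0,T;L^\infty).
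\]
For almost every $t$, both $K*\widetilde\rho(t)$ and $\widetilde E(t)$ are
continuous, so they agree everywhere. Integrating \eqref{flow} twice gives
$Y=\cP Y$. The difference $X-Y$ is bounded, as both fields lie in
$L^1(0,T;L^\infty)$. Therefore \eqref{stability} holds with an integrable $a$, and
Lemma~\ref{lem:osgood} gives $Y=X$. Differentiating in time shows that the two
flows coincide, and hence $\widetilde f=f$.
\end{proof}

\section{Time continuity and continuous dependence}\label{sec:continuity}

We obtain both assertions together, by letting the datum and the time vary at once.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
Let $f_0^n\to f_0$ in $L^1\cap L^p$, where all data are nonnegative and satisfy
\eqref{data}. Denote the solutions by $f^n,f$ and their flows by $Z^n=(X^n,V^n)$
and $Z=(X,V)$.

\emph{Convergence of the flows.} Split the difference of the forces as
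\[
 F_{f_0^n}[X^n_s]-F_{f_0}[X_s]
 =F_{f_0^n-f_0}[X^n_s]+\bigl(F_{f_0}[X^n_s]-F_{f_0}[X_s]\bigr).
\]
Put $\eta_n=\norm{f_0^n-f_0}_{L^1}$ and $\mu=(X^n_s)_\#(f_0^n-f_0)$, so that
$\norm\mu_{L^1}\leq\eta_n$. Lemma~\ref{lem:dispersion}, applied to $X^n$ with each
of the two data, gives $\norm\mu_{L^\infty}\leq CAs^{-d/p}$. Cutting $K$ at radius
$\eta_n^{1/d}$, we bound the first term by
\[
 \norm{K*\mu}_{L^\infty}\leq C\eta_n^{1/d}\bigl(As^{-d/p}+1\bigr).
\]
The second term is estimated by Lemmas~\ref{lem:dispersion} and~\ref{lem:force}.
Consequently the bounded function
$\delta(t)=\max\{\norm{X^n_t-X_t}_{L^\infty},\norm{V^n_t-V_t}_{L^\infty}\}$
satisfies
\[
 \delta(t)\leq C(A+1)\eta_n^{1/d}+\int_0^tCAs^{-d/p}\,\omega(\delta(s))\dd s.
\]
By Lemma~\ref{lem:osgood}, $Z^n\to Z$ uniformly on $[0,T]\times\R^{2d}$.

\emph{Convergence of the distributions.} Let $t_n\to t$ and $b\in\{1,p\}$. Then
$Z^n_{t_n}\to Z_t$ pointwise. If $h\in C_c(\R^{2d})$, the functions
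$h\circ Z^n_{t_n}$ are supported in a fixed ball, by \eqref{small}, so they
converge to $h\circ Z_t$ in $L^b$. Composition with each flow is an isometry of
$L^b$, so this convergence extends by density to every $h\in L^b$. Taking $h=f(t)$,
we get
\[
 \norm{f^n(t_n)-f(t)}_{L^b}=\norm{f_0^n-f(t)\circ Z^n_{t_n}}_{L^b}
 \longrightarrow\norm{f_0-f(t)\circ Z_t}_{L^b}=0.
\]
With $f_0^n=f_0$, this proves $f\in C([0,T];L^b)$. In general it then gives
$\norm{f^n(t_n)-f(t_n)}_{L^b}\to0$ along every convergent sequence of times. Since
$[0,T]$ is compact, $f^n\to f$ in $C([0,T];L^b)$.
\end{proof}

\begin{remark}\label{rem:bochner}
The $L^r$ statements also hold in the Bochner sense. Choose $T$ to serve also for a
slightly larger exponent $\alpha'<\min\{\theta,1-d/p\}$. Then $\rho(t)$ is
continuous in $L^1$ and locally bounded in $C^{\alpha'}$ for $t>0$. Interpolation
and \eqref{poisson} give $\rho\in C((0,T];C^\alpha)$ and
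$E\in C((0,T];C^{1,\alpha})$.
\end{remark}

\section{Discussion and open problems}\label{sec:discussion}

We end with the two endpoints discussed in \cite[Section~7]{Nguyen}.

\subsection{The range \texorpdfstring{$d/2<p\leq d$}{d/2 < p <= d}}

The proof of Lemma~\ref{lem:invariance} discards the factor $s$ in $D_wX_s$.
Keeping it carries the construction past $p=d$.

\begin{proposition}\label{prop:below}
Let $d\geq2$, $d/2<p\leq d$, $m>d+1$, and $0<\alpha<\theta\leq1$, and let
$f_0\geq0$ satisfy \eqref{data}. For some $T>0$ depending only on $A$ and these
parameters, $X=\cP X$ has exactly one admissible solution. Its density satisfies
the bounds of Lemma~\ref{lem:dispersion}, and the measure
$(X_t,\partial_tX_t)_\#f_0$ solves \eqref{VP} in distributions.
\end{proposition}

\begin{proof}
The proof of Lemma~\ref{lem:dispersion} did not use $p>d$. Fix $p_1\in(d/2,p)$.
Since $p_1<d$, the kernel $K$ and its derivatives lie in $L^{p_1/(p_1-1)}$ outside
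the unit ball, so \eqref{poisson} holds with $L^{p_1}$ in place of $L^1$. For
admissible $X$, the $L^{p_1}$ and $C^\alpha$ norms of $\varrho(u)=\rho(s,y+su)$ are
at most $CAs^{-d/p_1}$. As $E(s,y+su)=s(K*\varrho)(u)$, we obtain
\[
 \norm{E(s,y+s\,\cdot)}_{C^{1,\alpha}}\leq CAs^{1-d/p_1},
\]
which is integrable at $s=0$. Composing this function with
$w\mapsto w+\psi_{s,y}(w)$, as in Lemma~\ref{lem:invariance}, shows that $\cP$
preserves admissibility for small $T$.

Next, $\omega(s\delta)\leq\omega(s)\omega(\delta)$. For admissible $X,Y$,
Lemma~\ref{lem:force} therefore gives
\[
 t^{-1}\norm{(\cP X)_t-(\cP Y)_t}_{L^\infty}\leq\int_0^tCAs^{-d/p}\omega(s)\,
 \omega\bigl(s^{-1}\norm{X_s-Y_s}_{L^\infty}\bigr)\dd s.
\]
The coefficient $s^{-d/p}\omega(s)$ is integrable because $p>d/2$. So the Osgood
argument of Section~\ref{sec:fixed}, applied to the distance
$s^{-1}\norm{X_s-Y_s}_{L^\infty}\leq1$, gives a fixed point, and
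Lemma~\ref{lem:osgood} gives its uniqueness. Finally $E\in L^1(0,T;L^\infty)$, so
the weak formulation follows by differentiating a test function along
$(X_t,\partial_tX_t)$ and integrating against $f_0$.
\end{proof}

In this range we do not claim that $E\in L^1(0,T;C^1)$, and uniqueness is asserted
only among admissible trajectories.

\subsection{The endpoint \texorpdfstring{$\theta=0$}{theta = 0}}

Lemma~\ref{lem:force} needs no regularity of the datum. The hypothesis on
$G_\theta$ enters only through \eqref{g-holder}, which supplies the $C^{1,\alpha}$
field that keeps the iterates admissible. Nguyen's question whether $G_0\in L^p$
alone suffices is not settled by our argument.

\end{document}
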